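# A short proof of the Toën–Vezzosi algebraic integrability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toën and Vezzosi proved that a suitable derived foliation on a smooth proper complex variety is algebraically integrable if and only if it has one compact leaf with finite holonomy. We give a short proof of this theorem, together with the existence theorem for the leaf space on which it rests. We work on the manifold of germs of first integrals. There the leaf space is a set of connected components, and stability follows from one count of plaques.

## 1. Introduction

The work [TV] first appeared as *Analytic and algebraic integrability of quasi-smooth derived foliations* and later grew into a book. By its main theorem we mean the algebraic integrability theorem [TV, §6.5], together with the leaf space theorem [TV, §6.2.2]. We prove both under their original hypotheses. The other topics of the book are not treated here.

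### Hypotheses

Let $X$ be a complex manifold or a smooth complex variety. A *derived foliation* $\mathcal F$ on $X$ is a sheaf $\mathbf{DR}(\mathcal F)$ of graded mixed cdga's under the de Rham algebra $\mathbf{DR}(X)$, whose underlying graded algebra is $\mathrm{Sym}_{\mathcal O_X}(\mathbb L[1])$. On a manifold, all algebras are holomorphic in the sense of [TV, §5.2]. A morphism $p:X\to Y$ defines a derived foliation $p^*(0)$, whose algebra is the relative derived de Rham algebra of $p$.

We always assume that $\mathcal F$ is *transversely smooth*: the fibre $N$ of $\Omega^1_X\to\mathbb L$ is a vector bundle, of rank $d$. For holomorphic $\mathcal F$, the three further hypotheses of [TV, §6.2.1] are as follows.

- **(a) Smooth in codimension 2.** The map $N\to\Omega^1_X$ is the inclusion of a subbundle outside an analytic set $Z$ of codimension at least 2. In particular $N\subset\Omega^1_X$ and $\mathbb L=\Omega^1_X/N$.
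- **(b) Locally connected.** $X$ has a basis of open sets $U$ carrying holomorphic maps $f:U\to\mathbb C^d$ with $\mathcal F|_U\simeq f^*(0)$, whose non-empty fibres are connected.
- **(c) Flat.** The algebra of each formal leaf has no cohomology in negative degrees.

The existence of local first integrals is thus part of hypothesis (b). The formal leaf of $f^*(0)$ at $x$ is the completed derived fibre of $f$. Its algebra is the Koszul complex of $f-f(x)$ over $\widehat{\mathcal O}_{X,x}$. So (c) says that $f-f(x)$ is a regular sequence, that is, that the maps $f$ in (b) are flat.

### Statements

**Theorem A (leaf space).** *Let $X$ be a connected Hausdorff complex manifold, and let $\mathcal F$ satisfy (a)–(c). There exist a smooth, 1-truncated, quasi-separated, effective analytic Deligne–Mumford stack $M=X/\!/\mathcal F$ of dimension $d$ and a morphism $\pi:X\to M$ such that:*

1. *$\pi$ is flat and surjective, and $\pi^*(0)\simeq\mathcal F$;*
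2. *each fibre $\pi^{-1}(t)=X\times_M\{t\}$ is a connected Hausdorff analytic space, on which the stabilizer $H_t$ acts freely and properly;*
3. *$\pi^{-1}$ is fully faithful on sheaves of sets.*

Here *quasi-separated* means that the diagonal is separated. *Effective* means that the arrows of an étale presentation are determined by the germs they induce. The quotient $\pi^{-1}(t)/H_t$ is called a *maximal leaf*, and $H_t$ is its *holonomy group*.

**Theorem B (algebraic integrability).** *Let $X$ be a smooth, proper, connected complex variety. Let $\mathcal F$ be a derived foliation on $X$ whose analytification $\mathcal F^h$ satisfies (a)–(c). The following are equivalent.*

1. *$X^h/\!/\mathcal F^h$ is algebraizable and proper.*
2. *There exist a smooth, proper, effective Deligne–Mumford stack $Y$ and a flat surjection $p:X\to Y$ with connected fibres such that $p^*(0)\simeq\mathcal F$.*
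3. *Some maximal leaf of $\mathcal F^h$ is compact and has finite holonomy.*

### Previous proofs

For regular foliations on compact Kähler manifolds, Pereira [P] proved that if one leaf is compact with finite holonomy, then every leaf is. He combines Reeb's local stability theorem with a volume argument going back to [EMS, Ho]. He then shows separately that a limit leaf is compact and, using Burnside's theorem, that its holonomy is finite. Ribón [R] has recently described the set of compact leaves in the regular Kähler case. For singular foliations, Martínez and Verjovsky [MV] construct analytic quotients, but they assume a bound on the volumes of the leaves.

The only proof of Theorem B that I know is the one in [TV]. It uses:

- the comparison of derived de Rham and Betti cohomology, to construct the leaf space;
- formal integrability and Malgrange's Frobenius theorem, for uniqueness of the derived structure;
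- Artin algebraization and moduli of perfect complexes, for local stability;
- properness of Hilbert schemes, for compactness of limit leaves;
- nearby cycles and Burnside's theorem, for finiteness of their holonomy;
- a GAGA theorem for derived foliations.

### What is new

The proof below uses none of the items in this list. There are three simplifications.

**The leaf space (§2).** We define it as the space of connected components of the fibres of an evaluation map. Its fibres are then connected by construction.

**Stability (§3).** We count plaques in the holonomy covering of a leaf, not in the leaf itself. The count is lower semicontinuous by the identity theorem. It therefore suffices to bound it on generic compact fibres, which are smooth. One bound gives both compactness of the leaf and finiteness of its holonomy, and the singularities never have to be examined. The resulting Theorem C contains Pereira's theorem and also applies to singular foliations on non-algebraic manifolds.

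**The derived structure (§4).** It is recovered by Hartogs' theorem. The argument works algebraically, so derived GAGA is not needed.

Several ingredients are borrowed. The space of germs of first integrals is Haefliger's [Ha]. The families $P$ in §3 are the holonomy tubes used, for example, in [Br]. The open-and-closed argument with volumes follows [P]. Section 4 adapts a computation from [TV, §5.4], and the passage from a proper groupoid to an algebraic stack in §5 follows [TV, §6.5].

### Results quoted

From [TV] we use only the basic formalism: the definitions, descent, and the two adjunctions recalled in §4. We use textbook facts, including the theorems of Sard, Ehresmann and Stokes, Remmert's proper mapping theorem, and the openness of flat holomorphic maps. We also use four classical results.

- **Lelong's inequality** [Ch, §15]. A closed $r$-dimensional complex submanifold of a Euclidean ball of radius $\varepsilon$ that passes through the centre has volume at least $\pi^r\varepsilon^{2r}/r!$.
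- **Chow's lemma and resolution** [Hi]. An irreducible proper complex variety is the image of a smooth connected projective variety. We need this only when $X$ is not projective.
- **GAGA** [SGA1, XII]. Analytification is fully faithful on proper $\mathbb C$-schemes. An analytic space finite over such a scheme is algebraic. Flatness, unramifiedness and connectedness can be tested analytically.
- **Flat quotients** [Ar, Theorem 6.1]. Let $R\rightrightarrows X$ be a flat groupoid of $\mathbb C$-schemes of finite type. Then $Y=[X/R]$ is an algebraic stack of finite type, $X\to Y$ is flat and surjective, and $X\times_YX=R$.

## 2. The leaf space

Sections 2 and 3 involve no derived geometry. Let $X$ be a connected Hausdorff complex manifold, and let $N\subset\Omega^1_X$ be a locally free subsheaf of rank $d$.

An *integral* is a holomorphic map $f:U\to\mathbb C^d$, with $U\subset X$ open, such that $df_1,\dots,df_d$ is a basis of $N|_U$. A *chart* is a flat integral, with second countable domain, whose non-empty fibres are connected. These fibres are its *plaques*. A chart is an open map, and its restriction to the preimage of an open set is again a chart. We assume only the following consequence of (a)–(c).

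**(H)** *The domains of charts form a basis of the topology of $X$.*

**Lemma 1.**

*(i) Let $f:U\to\mathbb C^d$ be a chart, and let $u\in\mathcal O(U)$ satisfy $du\in N(U)$. Then $u=a\circ f$ for a unique holomorphic function $a$ on $f(U)$.*

*(ii) Every germ of an integral is the germ of a chart. If $e,e'$ are germs of integrals at the same point, then $e'=\gamma\circ e$ for a unique germ of biholomorphism $\gamma$.*

*Proof.* (i) Uniqueness is clear, so it suffices to find $a$ near each $v\in f(U)$. The fibre $f^{-1}(v)$ has codimension $d$, so some $d$-dimensional submanifold $\Sigma\subset U$ meets it in an isolated point. After shrinking, $f|_\Sigma$ is a finite branched covering of a ball $B$ around $v$. Let $a(w)$ be the mean of $u$ over $\Sigma\cap f^{-1}(w)$, counted with multiplicity. This normalized trace is holomorphic on $B$.

If $w\in B$ is a regular value of $f$, then $f^{-1}(w)$ is a connected manifold along which $du$ vanishes. Hence $u=a(w)$ on it. Such fibres are dense in $f^{-1}(B)$, by Sard's theorem and the openness of $f$. So $u=a\circ f$ on $f^{-1}(B)$.

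(ii) By (H), we may represent $e$ by an integral $g$ on the domain of a chart $f$. By (i), $g=a\circ f$. The Jacobian of $a$ is invertible, because $df$ and $dg$ are both bases of $N$. So $g$ restricts to a chart on $f^{-1}(B)$, for any ball $B$ on which $a$ is injective. Using the same $f$ for $e$ and $e'$ gives $\gamma$. It is unique because $e$ is open. ∎

### The space of germs

Let $\Gamma\rightrightarrows\mathbb C^d$ be the étale groupoid of all germs of biholomorphisms of $\mathbb C^d$. Let $E$ be the space of germs of integrals, with the sheaf topology. It comes with two maps,

$$\rho:E\to X,\quad f_x\mapsto x,\qquad\qquad \mathrm{ev}:E\to\mathbb C^d,\quad f_x\mapsto f(x).$$

The map $\rho$ is étale, so $E$ is a complex manifold. It is Hausdorff by the identity theorem. The groupoid $\Gamma$ acts on $E$ by composition. By Lemma 1, $\rho$ is a principal $\Gamma$-bundle, so $X=[E/\Gamma]$.

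For a chart $g:U\to\mathbb C^d$ and a germ $\gamma\in\Gamma$ with source $w\in g(U)$, define the *lifted plaque*

$$D(g,\gamma)=\{\gamma\circ g_x : x\in g^{-1}(w)\}.$$

It is a connected open subset of a fibre of $\mathrm{ev}$, and $\rho$ maps it isomorphically onto the plaque $g^{-1}(w)$. For fixed $g$, the lifted plaques partition $\rho^{-1}(U)$.

Let $T$ be the set of connected components of fibres of $\mathrm{ev}$. Let $q:E\to T$ be the quotient map, and put $E_t=q^{-1}(t)$. Since plaques are connected, each chart $f$ defines a map

$$\sigma_f:f(U)\to T,\qquad \sigma_f(f(x))=q(f_x).$$

It is a section of the projection $T\to\mathbb C^d$.

**Lemma 2.** *If $f,g$ are charts and $\sigma_f(v)=\sigma_g(v)$, then $\sigma_f=\sigma_g$ near $v$.*

*Proof.* For $e\in\mathrm{ev}^{-1}(v)$, choose a chart $k$ with germ $e$. The germ of $\sigma_k$ at $v$ depends only on $e$, because two such charts agree on an open set whose image is a neighbourhood of $v$. This germ is a locally constant function of $e$, because the same chart serves for a whole lifted plaque. So it is constant on each component of $\mathrm{ev}^{-1}(v)$. ∎

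Thus $T$ is an étale space over $\mathbb C^d$, possibly non-Hausdorff, with the $\sigma_f$ as local sections. The map $q$ is locally given by charts, so it is holomorphic, flat and open.

The groupoid $\Gamma$ permutes the components $E_t$, so it acts on $T$. The action is holomorphic, since $a\cdot\sigma_f=\sigma_{a\circ f}\circ a$ for injective holomorphic $a$. Define

$$M=[T/\Gamma],\qquad \pi:X=[E/\Gamma]\longrightarrow[T/\Gamma]=M.$$

The base change of $\pi$ along the étale surjection $T\to M$ is $q:E\to T$.

### Proof of Theorem A, except for $\pi^*(0)\simeq\mathcal F$

Choose charts $f_i:U_i\to\mathbb C^d$ covering $X$. The maps $\sigma_{f_i}$ give an étale atlas $S=\coprod f_i(U_i)\to M$. Its groupoid is an open subgroupoid of the groupoid of germs of biholomorphisms of $S$, which is Hausdorff. So $M$ is a smooth, effective, quasi-separated Deligne–Mumford 1-stack of dimension $d$.

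From the properties of $q$, the map $\pi$ is flat and surjective, and $d\pi$ identifies $\pi^*\Omega^1_M$ with $N$. Its fibres are the connected Hausdorff spaces $E_t$.

Two points of $E_t$ have the same image in $X$ exactly when they differ by an element of $H_t$, and that element is unique. Hence a lifted plaque is disjoint from its non-trivial translates. Distinct orbits are separated by invariant open sets pulled back from $X$. So $H_t$ acts freely and properly. In particular,

$$E_t\text{ is compact}\iff\text{the leaf }E_t/H_t\text{ is compact and }H_t\text{ is finite.}\tag{$*$}$$

Finally, we show that $\mathcal S\to\pi_*\pi^{-1}\mathcal S$ is bijective for every sheaf of sets $\mathcal S$. This is étale local on $M$, so we may replace $\pi$ by $q$. A section of $q^{-1}\mathcal S$ over $q^{-1}(V)$ is a continuous map, over $V$, from $q^{-1}(V)$ to the étale space of $\mathcal S$. It is constant on the connected fibres of $q$. It descends uniquely and continuously to $V$, because $q$ is an open surjection. ∎

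Two lifted plaques lie in the same $E_t$ exactly when a finite chain of overlapping lifted plaques joins them. So the groupoid of the atlas $S$ is generated by the transition germs between the charts. This is the groupoid that presents $X/\!/\mathcal F$ in [TV]. The stack also has the following characterization.

**Lemma 3.** *Let $Y$ be a smooth effective analytic Deligne–Mumford stack. Let $p:X\to Y$ be surjective with connected fibres, and suppose that $dp$ identifies $p^*\Omega^1_Y$ with $N$. Then $Y\simeq M$ under $X$.*

*Proof.* Let $T_Y\to Y$ be the principal $\Gamma$-bundle of germs of local coordinate systems on $Y$. Since $Y$ is effective, $T_Y$ has trivial stabilizers, so it is an étale space over $\mathbb C^d$. The map

$$X\times_YT_Y\to E,\qquad (x,c)\mapsto c\circ p,$$

is a morphism of principal $\Gamma$-bundles, hence an isomorphism.

We obtain an equivariant surjection $E\to T_Y$ over $\mathbb C^d$ with connected fibres. The fibres of $T_Y\to\mathbb C^d$ are discrete, so the fibres of $E\to T_Y$ are exactly the $E_t$. The induced bijection $T\to T_Y$ is continuous because $q$ is open. It is therefore an isomorphism of étale spaces. Now divide by $\Gamma$. ∎

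## 3. Stability

**Theorem C.** *Let $(X,N)$ satisfy (H). Suppose there is a holomorphic surjection $\mu:X'\to X$ from a compact connected Kähler manifold $(X',\omega)$. If one fibre of $\pi:X\to M$ is compact, then $\pi$ is proper.*

If $X$ is itself compact Kähler, take $\mu=\mathrm{id}$.

*Proof.* Fix a chart $f$ with connected image $V$, and put

$$P=q^{-1}(\sigma_f(V)),\qquad h=\mathrm{ev}|_P:P\to V.$$

Then $P$ is open in $E$, and $h$ is an open map with connected fibres $P_v=E_{\sigma_f(v)}$. Let $W$ be the set of $v\in V$ for which $P_v$ is compact. We show that $W$ is empty or equal to $V$.

**Step 1. $W$ is open, and $h$ is proper over $W$.** Let $v\in W$, and let $A$ be a relatively compact open neighbourhood of $P_v$ in $P$. Then $h(A)\setminus h(\partial A)$ is an open neighbourhood of $v$. Each fibre over it meets $A$ and misses $\partial A$. Being connected, it lies in $A$. So $h$ is proper over this neighbourhood.

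From now on, suppose $W$ is non-empty, and let $W_0$ be a connected component of $W$.

**Step 2. The generic volume is constant on $W_0$.** The space $P'=P\times_XX'$ is étale over $X'$. So it is a manifold, and it carries the Kähler form $\omega$. The map $P'\to V$ is proper over $W_0$. By the theorems of Remmert and Sard, its critical values in $W_0$ form a nowhere dense analytic subset $\Delta$. Thus $W_0\setminus\Delta$ is connected and dense in $W_0$.

Over $W_0\setminus\Delta$ the map is a proper submersion, with fibres $P'_v$ of dimension $r=\dim X'-d$. By the theorems of Ehresmann and Stokes, there is a constant $c$ such that

$$\int_{P'_v}\omega^r=c\qquad\text{for all }v\in W_0\setminus\Delta.$$

**Step 3. Counting plaques.** Fix another chart $g:U\to\mathbb C^d$ and an open set $U_0$ with compact closure in $U$. For $v\in V$, put

$$n(v)=\#\{\gamma\in\Gamma:\ \text{the source of }\gamma\text{ lies in }g(U_0)\text{ and }D(g,\gamma)\subset P_v\}.$$

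Cover the compact set $\mu^{-1}(\overline{U_0})$ by finitely many coordinate balls, relatively compact in coordinate neighbourhoods inside $\mu^{-1}(U)$. Lelong's inequality then gives $\delta>0$ with the following property: every closed $r$-dimensional complex submanifold of $\mu^{-1}(U)$ that meets $\mu^{-1}(U_0)$ satisfies $\int\omega^r\ge\delta$.

Let $v\in W_0\setminus\Delta$. The lifted plaques counted by $n(v)$ have disjoint open preimages in the manifold $P'_v$. Each preimage maps isomorphically onto $\mu^{-1}(g^{-1}(w))$ for some $w\in g(U_0)$, which is therefore a submanifold of the kind just described. Hence

$$n(v)\le c/\delta\qquad\text{for all }v\in W_0\setminus\Delta.$$

**Step 4. The function $n$ is lower semicontinuous on $V$.** Let $\gamma_1,\dots,\gamma_k$ be distinct germs counted by $n(v)$. Represent their inverses by injective holomorphic maps $b_j:B\to g(U_0)$ on a ball $B\subset V$ around $v$. Each $g_j=b_j^{-1}\circ g$ is a chart with image $B$, and $\sigma_{g_j}(v)=\sigma_f(v)$. By Lemma 2, after shrinking $B$, we have $\sigma_{g_j}=\sigma_f$ on $B$.

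So for every $v'\in B$, the inverses of the germs of $b_1,\dots,b_k$ at $v'$ are counted by $n(v')$. These germs are distinct by the identity theorem, because they are distinct at $v$. Thus $n\ge k$ on $B$.

**Step 5. Conclusion.** Let $v$ lie in the closure of $W_0$ in $V$. Steps 3 and 4 show that $n(v)$ is finite, for every choice of $(g,U_0)$. Cover $X$ by finitely many such sets $U_0$. Then $P_v$ is a finite union of sets

$$D(g,\gamma)\cap\rho^{-1}(\overline{U_0}).$$

Each is homeomorphic to a closed subset of $\overline{U_0}$. So $P_v$ is compact, and $v\in W$. It follows that $W_0$ is open and closed in $V$, and hence $W=V$.

Compactness of $\pi^{-1}(\pi(x))$ is therefore a locally constant condition on $x\in X$. It holds at one point, so it holds everywhere. By Step 1, $\pi$ is proper. ∎

## 4. The derived structure

**Proposition 4.** *Let $X$ be a complex manifold or a smooth complex variety, and let $\mathcal F$ be a transversely smooth derived foliation satisfying (a). Let $p:X\to Y$ be a morphism to a smooth Deligne–Mumford stack, analytic or algebraic accordingly. If $dp$ identifies $p^*\Omega^1_Y$ with $N$, then $p^*(0)\simeq\mathcal F$.*

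*Proof.* The morphisms $\mathbf{DR}(p^*(0))\to\mathbf{DR}(\mathcal F)$ under $\mathbf{DR}(X)$ form a sheaf of spaces on $X$. Any such morphism is an equivalence. Indeed, in weight one it is an endomorphism of the sheaf $\Omega^1_X/N$ under $\Omega^1_X$, hence the identity, and both algebras are free on weight one. So it suffices to find a global section of this sheaf.

Consider open sets $U$ of $X$ (affine and étale over $X$ in the algebraic case) on which $p$ is given, in étale coordinates on $Y$, by functions $f=(f_1,\dots,f_d)$. They form a covering sieve. It is enough to show that the space of sections over each such $U$ is contractible.

Let $A$ be the free algebra on $d$ generators, holomorphic or polynomial accordingly. By definition,

$$\mathbf{DR}(f^*(0))=\mathbf{DR}(U)\otimes_{\mathbf{DR}(A)}A.$$

Put $Q=R\Gamma(U,\mathbf{DR}(\mathcal F))$. The functor $\mathbf{DR}$ is left adjoint to the weight-zero part $Q\mapsto Q^{(0)}$. Placing an algebra in weight zero is left adjoint to the realization $Q\mapsto|Q|$. Here $|Q|=\prod_{i\ge0}Q^{(i)}[-2i]$, with the total differential [TV, §§1.3, 1.4, 5.2]. Since $A$ is free, our space of sections is the homotopy fibre over $f$ of

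$$(\Omega^\infty|Q|)^d\longrightarrow(\Omega^\infty Q^{(0)})^d=\mathcal O(U)^d,\tag{$**$}$$

where $\Omega^\infty$ denotes the space underlying a complex.

We have $Q^{(i)}[-2i]=R\Gamma(U,K_i)$, where $K_i=(\Lambda^i\mathbb L)[-i]$ is the Koszul complex

$$S^iN\to S^{i-1}N\otimes\Omega^1_X\to\cdots\to\Omega^i_X,$$

in degrees $0,\dots,i$. Outside $Z$ it is exact in degrees less than $i$. This has two consequences.

- For $i\ge1$, we have $\mathcal H^0(K_i)=0$, because $S^iN$ has no sections supported on $Z$.
- For $i\ge2$, we have $\mathcal H^1(K_i)=0$. Outside $Z$, a 1-cocycle is the boundary of a unique section of $S^iN$, and this section extends across $Z$ by Hartogs' theorem.

Hence the part of $|Q|$ of weight at least 2 has cohomology only in degrees $\ge2$, since this property is stable under $R\Gamma$, extensions and homotopy limits. The part of weight 1 is $R\Gamma(U,\Omega^1_X/N)[-1]$. Therefore $|Q|$ has no negative cohomology, and

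$$H^0|Q|=\{u\in\mathcal O(U):du\in N(U)\}.$$

So $(**)$ is an inclusion of discrete sets whose image contains $f$. Its fibre over $f$ is a point. ∎

Applied to $\pi:X\to M$, Proposition 4 gives $\pi^*(0)\simeq\mathcal F$. This completes the proof of Theorem A.

## 5. Proof of Theorem B

Write $\pi:X^h\to M$ for the leaf space of $\mathcal F^h$.

**(2) ⇒ (1).** The equivalence $p^*(0)\simeq\mathcal F$ shows that $dp$ identifies $p^*\Omega^1_Y$ with $N$. By Lemma 3, $M\simeq Y^h$.

**(1) ⇒ (3).** The diagonal of $M$ is proper, so every fibre of $\pi$ is proper over the compact space $X^h$. Now apply $(*)$.

**(3) ⇒ (2).** The variety $X$ is the image of a smooth connected projective variety. By $(*)$ and Theorem C, $\pi$ is proper. Hence

$$G=X^h\times_MX^h\rightrightarrows X^h$$

is a compact flat analytic groupoid. It is Hausdorff because $M$ is quasi-separated. The map $G\to X^h\times X^h$ is unramified, being a base change of the diagonal of $M$. It is also proper, hence finite. Since $\pi$ is an open surjection, it follows that $M$ is separated.

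By GAGA, $G$ is the analytification of a flat groupoid $R\rightrightarrows X$ with $R\to X\times X$ finite and unramified. Let $p:X\to Y=[X/R]$ be the quotient, which is flat and surjective. Then:

- $Y$ is a separated Deligne–Mumford stack, because its diagonal is finite and unramified;
- $Y$ is smooth and proper, because $X$ is and $p$ is a flat surjection;
- the fibres of $p$ are those of $R\to X$, whose analytifications are the fibres of $\pi$. So they are connected, and $\dim Y=d$.

Two more properties can be read from the groupoid, and so pass from $M$ to $Y$.

*Effectiveness.* A separated smooth analytic Deligne–Mumford stack is locally of the form $[B/H]$, with $B$ a connected manifold and $H$ finite. So it is effective exactly when its points with trivial stabilizer are dense. The maps $\pi$ and $p^h$ are open surjections. The stabilizers of $\pi(x)$ and $p(x)$ are both the fibre of $G$ over $(x,x)$. Since $M$ is effective, so is $Y$.

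*The conormal bundle.* As a quotient of $\Omega^1_X$, the sheaf $\Omega^1_{X/Y}$ is the conormal sheaf of the unit section $X\to R$. The same description holds for $\Omega^1_{X^h/M}$ and $G$. Hence $\Omega^1_{X/Y}=\Omega^1_X/N$. So $dp$ maps $p^*\Omega^1_Y$ onto $N$. Both are vector bundles of rank $d$, so this map is an isomorphism.

The algebraic case of Proposition 4 now gives $p^*(0)\simeq\mathcal F$. ∎
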